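\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}

\def\e{\varepsilon}
\def\cX{{\mathcal X}}
\def\cF{{\mathcal F}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\reals{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{Optimal spanners for random graphs on arbitrary point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-spanner of a graph with edge lengths is a set of edges that preserves all distances to within a factor $t$. Let $\cX$ be a set of $n$ points in $\reals^d$, $d\geq2$, and let $\cX_p$ contain each of the segments between them independently with probability $p$. We show that for every $\cX$, every $p$ and every $0<\e\leq 1$, the graph $\cX_p$ has a $(1+\e)$-spanner with $O(\e^{1-d}n\log^d(2/p))$ edges, in expectation and w.h.p. Together with the trivial bound $n^2p$, this is best possible for all $n,p,\e$. Frieze and Pegden had obtained $O_{\e,\theta}(p^{-\theta}n)$ for any fixed $\theta>0$, for uniformly random points in the unit square and with restrictions on $p$. We also find the optimal order of magnitude for uniformly random points, where their conjectured bound $O_\e(n)$ turns out to be false, and for doubling metrics.
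\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph whose edges have positive lengths. A set $E'\subseteq E$ is a {\em $t$-spanner} of $G$ if the ends of each edge $e\in E$ are joined in $(V,E')$ by a path at most $t$ times as long as $e$. Equivalently, passing from $E$ to $E'$ multiplies no distance by more than $t$. We do not require $G$ to be connected. We write $\sigma_\e(G)$ for the least size of a $(1+\e)$-spanner of $G$.

Given a set $\cX$ of $n$ points in $\reals^d$, let $\cX_p$ be the random graph in which each pair $x,y\in\cX$ is independently an edge, of length $|x-y|$, with probability $p$. The case $p=1$ is classical, see Narasimhan and Smid \cite{NS}. The Yao graph \cite{Yao} shows that $\sigma_\e(\cX_1)=O(\e^{1-d}n)$ for every $\cX$, and Le and Solomon \cite{LS} proved that this cannot be improved. For $p<1$, earlier work concentrates on uniformly random points. Mehrabian and Wormald \cite{MW} and Frieze and Pegden \cite{FP0} compared distances in $\cX_p$ with Euclidean distances. Frieze and Pegden \cite{FP} then studied spanners of $\cX_p$ itself, for random points in $[0,1]^2$ and fixed $\e,\theta>0$. They constructed a $(1+\e)$-spanner of expected size $O_{\e,\theta}(p^{-\theta}n)$ when $np^{1+\theta}\to\infty$, with a constant that grows like $\e^{-O(1/\e)}$. They proved concentration when $1/(p\log(1/p))=o(\log^{1/2}n)$, and gave the lower bound $\Omega(\e^{-1/2}n)$ when $np^2\to\infty$. They conjectured that $O_\e(n)$ edges suffice, and asked for the true dependence on $\e$ and $p$.

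Our main result is that the points need not be random at all. Throughout, $n\geq 3$, $0<p\leq1$ and $0<\e\leq1$ are arbitrary, and $p,\e$ may depend on $n$. The dimension $d\geq2$ is fixed, and hidden constants depend on $d$ alone unless we say otherwise. We put
\[
L=\lfloor\log_2(2/p)\rfloor\geq1,\qquad\text{so that}\qquad 2^{L-1}\leq 1/p<2^L.
\]
\begin{theorem}\label{main}
Let $\cX$ be any set of $n$ points in $\reals^d$. The set $E_\e$ constructed in Section \ref{construct} is a $(1+\e)$-spanner of $\cX_p$, and
\begin{enumerate}[(a)]
\item $\E(|E_\e|)=O(\e^{1-d}L^dn)$;
\item $|E_\e|=O(\e^{1-d}L^dn)$ with probability $1-O(n^{-10})$.
\end{enumerate}
\end{theorem}
One can also keep every edge, at an expected cost of $\binom n2p$. The better of these two bounds is always optimal.
\begin{theorem}\label{lower}
For all $n,p,\e$ there is a set $\cX$ of $n$ points in $\reals^d$ with
\[
\E(\sigma_\e(\cX_p))=\Omega\left(\min\{n^2p,\ \e^{1-d}L^dn\}\right).
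\]
If $p\to0$ and $n^2p\to\infty$ then this lower bound also holds w.h.p.
\end{theorem}
Random points improve the dependence on $\e$, but not the dependence on $p$.
\begin{theorem}\label{uniform}
If $\cX$ consists of $n$ independent uniform points of $[0,1]^d$ then
\[
\E(\sigma_\e(\cX_p))=\Theta\left(\min\{n^2p,\ \e^{(1-d)/2}L^dn\}\right).
\]
If $p\to0$ and $n^2p\to\infty$ then the lower bound also holds w.h.p.
\end{theorem}
\begin{Remark}
For $d=2$, Theorem \ref{main} replaces the factor $p^{-\theta}$ of \cite{FP} by $\log^2(2/p)$, and removes all conditions on $p$ and on the points. Theorem \ref{uniform} closes the gap between the two bounds of \cite{FP}. It also shows that the conjectured bound $O_\e(n)$ fails whenever $p\to0$ and $np\to\infty$.
\end{Remark}
\begin{Remark}
Here is the reason for the form of Theorem \ref{main}. To bypass an edge using nearby points, one needs a path of about $L$ edges. Each of these can be allowed a relative error of only $\e/L$. So we distinguish $(L/\e)^{d-1}$ directions, and we pay $O(L)$ edges per point for each of them.
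\end{Remark}

Part of the argument is purely metric. Say that a metric space, with distances written $|x-y|$, is {\em $(K,d)$-packing} if for all $R\geq r>0$, a set of diameter at most $R$ whose points are pairwise more than $r$ apart has at most $K(R/r)^d$ elements. This holds for $\reals^d$, and for every space of doubling dimension $d$, with $K$ depending only on $d$. The {\em greedy} spanner of Alth\"ofer et al.\ \cite{ADDJS} scans the edges in order of increasing length. It takes $xy$ unless the edges already taken contain a path from $x$ to $y$ of length at most $(1+\e)|x-y|$.
\begin{theorem}\label{doubling}
Let $d\geq1$ and let $\cX$ be an $n$-point $(K,d)$-packing metric space. The greedy spanner of $\cX_p$ has expected size $O_{K,d}(\e^{-d}L^dn)$. For each integer $d\geq 1$ there is a $K$ such that, for all $n,p,\e$, some such space has $\E(\sigma_\e(\cX_p))=\Omega(\min\{n^2p,\e^{-d}L^dn\})$.
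\end{theorem}

The closest work on arbitrary point sets is that of Har-Peled and Lusardi \cite{HL}. For points on a line and small $p$, they show that $\Theta((n/p)\log(1/p))$ pairs are expected to have no monotone path in $\cX_p$. See also Simon \cite{Si} on the transitive reduction of a random acyclic digraph. Our Lemma \ref{paths} is a version of the doubling argument in \cite{HL}. In $\reals^d$, Har-Peled and Lusardi solve a different problem. They choose $O_{\e,p}(n\log n)$ edges before the random failures occur, and allow $O_{\e,p}(n)$ pairs to be left without a short path. We choose edges after seeing $\cX_p$, and must serve every pair.

We also use several familiar tools: hierarchies of nets \cite{GGN}, well-separated pairs \cite{CK}, and orderings of points along a family of directions, as in \cite{GH}. The count in Lemma \ref{count} is of a kind used for fault-tolerant spanners, see Solomon \cite{So}. All that we need from these is proved below.

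\section{Lower bounds: the proof of Theorem \ref{lower}}\label{seclower}
We begin with the lower bounds, including that of Theorem \ref{uniform}. As in \cite{FP} and \cite{LS}, we count edges that cannot be bypassed. A {\em detour} for a pair $u,v$ is a path from $u$ to $v$ in $\cX_p$ with at least two edges and length at most $(1+\e)|u-v|$. An edge with no detour belongs to every $(1+\e)$-spanner.

We will find a family $\cF$ of pairs such that, given the positions of $u$ and $v$,
\begin{equation}\label{few}
\Pr(u,v\text{ have a detour})\leq p^{1/2}/2\qquad\text{for }\{u,v\}\in\cF.
\end{equation}
Let $Y$ count the edges of $\cX_p$ in $\cF$, and let $Y'$ count those among them that have a detour. Detours for $u,v$ do not use the edge $uv$, so $\E(Y')\leq p^{1/2}\E(Y)/2$. Since $\sigma_\e(\cX_p)\geq Y-Y'$, we get $\E(\sigma_\e(\cX_p))\geq\E(Y)/2$. If $p\to0$ and ${\rm Var}(Y)=o(\E(Y)^2)$, then the Markov and Chebyshev inequalities also give $\sigma_\e(\cX_p)\geq \E(Y)/2$ w.h.p.

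\subsection{Two slabs}\label{slabs}
Let $w=\gamma Lp^{-1/d}$ and $R=w/\e$, where $\gamma=\gamma(d)>0$ is small. With $e_1$ the first coordinate vector, let
\[
A=\Z^d\cap\left([0,w]\times[0,R]^{d-1}\right),\qquad B=A+10dR\,e_1.
\]
Then $p|A|\geq pwR^{d-1}=\gamma^d\e^{1-d}L^d$. Put $a=\min\{|A|,\lfloor n/2\rfloor\}$ and retain $a$ points of each of $A,B$. The set $\cX$ consists of $\lfloor n/2a\rfloor$ translates of this configuration, placed very far apart, with any remaining points far from all of them. Let $\cF$ consist of the pairs that join the two slabs of a translate. Then $Y$ is binomial, and
\[
\E(Y)\geq pna/4=\Omega(\min\{n^2p,\e^{1-d}L^dn\}).
\]
So it only remains to prove \eqref{few}.

Fix $u\in A$ and $v\in B$. Every distance between $A$ and $B$ lies in $[9dR,11dR]$. A detour therefore crosses between the slabs exactly once, say along $u'v'$ with $u'\in A$. Let $\ell$ be the total length of its other edges, and let $\omega=(v-u)/|v-u|$. The component of $\omega$ orthogonal to $e_1$ has norm at most $1/2$, so
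\[
|u'-v'|\geq\langle v'-u',\omega\rangle=|u-v|-\langle u'-u,\omega\rangle-\langle v-v',\omega\rangle\geq|u-v|-2w-\ell/2.
\]
As $|u'-v'|+\ell\leq(1+\e)|u-v|$, we find that $\ell\leq4w+22d\e R\leq24dw$.

There are at most $(3x)^d$ nonzero points $z\in\Z^d$ with $|z|\leq x$. Hence for $\lambda>0$,
\[
S=p\sum_{z\in\Z^d\setminus\{0\}}e^{-\lambda|z|}\leq p\int_0^\infty\lambda e^{-\lambda x}(3x)^d\,dx=3^dd!\,p\lambda^{-d}.
\]
Take $\lambda=\kappa p^{1/d}$, with $\kappa=\kappa(d)$ so large that $S\leq1/10$. Then take $\gamma$ so small that $e^{24d\lambda w}\leq2^{L/2}$. A detour with $j+1$ edges is determined by the position of its crossing edge and the displacement vectors of its other $j$ edges. The expected number of detours is therefore at most
\[
p\,e^{24d\lambda w}\sum_{j\geq1}(j+1)S^j\leq \frac{p(2/p)^{1/2}}4\leq\frac{p^{1/2}}2.
\]
This proves \eqref{few}, and with it Theorem \ref{lower}.\qed

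\subsection{Random points}
Now let $\cX$ be as in Theorem \ref{uniform}, and put
\begin{equation}\label{rho}
\rho=\left(np\,\e^{(d-1)/2}\right)^{-1/d}.
\end{equation}
Let $\cF$ consist of the pairs at distance at most $\gamma L\rho$, where again $\gamma=\gamma(d)>0$ is small. Then
\[
\E(Y)=\Theta(n^2p\min\{1,(L\rho)^d\})=\Theta(\min\{n^2p,\e^{(1-d)/2}L^dn\}).
\]
Disjoint pairs contribute independently to $Y$, so ${\rm Var}(Y)\leq\E(Y)+O(\E(Y)^2/n)$.

To prove \eqref{few}, fix $u,v$ at distance $r\leq\gamma L\rho$, let $\omega=(v-u)/r$, and define
\[
\phi(z)=|z|+\e^{-1}(|z|-\langle z,\omega\rangle)\geq0.
\]
The steps $z_1,\ldots,z_{j+1}$ of a detour satisfy $\sum_i\phi(z_i)\leq3r$. If $\phi(z)\leq x$ then $|z|\leq x$ and $|z|^2-\langle z,\omega\rangle^2\leq2\e x^2$. So the set $\{\phi\leq x\}$ has volume $O(\e^{(d-1)/2}x^d)$, and
\[
S=np\int_{\reals^d}e^{-\lambda\phi(z)}\,dz=O((\lambda\rho)^{-d}).
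\]
Take $\lambda=\kappa/\rho$ with $\kappa$ so large that $S\leq1/10$, and $\gamma$ so small that $e^{3\lambda r}\leq2^{L/2}$. Integrating over all steps but the last, we see that the expected number of detours is at most $pe^{3\lambda r}\sum_{j\geq1}S^j\leq p^{1/2}/2$. This proves the lower bounds in Theorem \ref{uniform}.

\section{Upper bound: the proof of Theorem \ref{main}}
We will cover the pairs of points by thin tubes. In each tube the points are nearly collinear, and only about $L/p$ points at either end will matter. A counting lemma then lets us sum over all scales at once.

\subsection{Short paths}
The first lemma involves no geometry. It holds in any graph whose edges appear independently with probability $p$.
\begin{lemma}\label{paths}
Let $x,y$ be distinct vertices. All the other vertices mentioned below are distinct from them.
\begin{enumerate}[(a)]
\item Let $z\geq0$ and let $V_1,\ldots,V_L$ be disjoint sets, with $p|V_i|\geq16(1+2^{1-i}z)$ for $i<L$ and $p|V_L|\geq16(1+z)$. With probability at least $1-e^{-z}$ there is a path $x,v_1,\ldots,v_L,y$ with $v_i\in V_i$.
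\item Given a sequence of $g$ distinct vertices, with probability at least $1-e^{-(pg-17L)/48}$ there is a path $x,v_1,\ldots,v_L,y$ in which $v_1,\ldots,v_L$ is a subsequence.
\item Given a set of $g$ vertices, with probability at least $1-e^{-(pg-18)/16}$ there is a path $x,v_1,\ldots,v_L,y$ with all the $v_i$ in this set.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $S_0=\{x\}$. Suppose that we have found $S_{i-1}$, of size $2^{i-1}$, and let $U_i$ be its set of neighbors in $V_i$. Since $p2^{i-1}\leq1$, the variable $|U_i|$ is binomial with mean at least $\mu_i=2^{i-2}p|V_i|\geq2^{i+2}+8z$. By the Chernoff bounds, $|U_i|\geq\mu_i/2$ except with probability $e^{-\mu_i/8}\leq e^{-2^{i-1}-z}$. If this holds and $i<L$, let $S_i$ consist of $2^i$ vertices of $U_i$.

If all $L$ steps succeed then $|U_L|\geq2^{L+1}(1+z)\geq2(1+z)/p$. So $y$ has a neighbor in $U_L$ except with probability $e^{-2-z}$. The total probability of failure is at most $e^{-z}(e^{-2}+\sum_{i\geq1}e^{-2^{i-1}})\leq e^{-z}$.

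(b) Put $z=(pg-17L)/48$, which we may assume is positive. The smallest sets allowed in (a) have total size at most $(17L+48z)/p=g$. Take them to be consecutive blocks of the sequence.

(c) Put $z=(pg-18)/16$, again assumed positive. Repeat the proof of (a), now letting $V_i$ be the given set with $S_1,\ldots,S_{i-1}$ removed. No pair between $S_{i-1}$ and $V_i$ has been examined before step $i$. Also $p|V_i|\geq pg-p2^L\geq16(1+z)$, as required.
\end{proof}

\subsection{Cells and links}\label{cells}
This subsection is deterministic, and uses only the packing property. Scale $\cX$ so that all distances between distinct points exceed 1. For $i\leq0$ let $N_i=\cX$ and $c_i(x)=x$. For $i\geq1$ let $N_i$ be a maximal subset of $N_{i-1}$ whose points are pairwise more than $8^i$ apart. Assign each point of $N_{i-1}$ to a nearest point of $N_i$, and let $c_i(x)$ be the point to which $c_{i-1}(x)$ is assigned.

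The set $C_i(x)=\{y:c_i(y)=c_i(x)\}$ is a {\em cell} of level $i$, with {\em center} $c_i(x)$. The cells form nested partitions of $\cX$, with the following properties.
\begin{enumerate}[(C1)]
\item A cell of level $i$ contains its center, and lies within distance $2\cdot8^i$ of it. Distinct centers of level $i$ are more than $8^i$ apart.
\item A cell of level $i$ contains every point of $\cX$ within distance $8^{i-1}$ of its center.
\end{enumerate}
Property (C1) follows from $|c_i(x)-c_{i-1}(x)|\leq8^i$. For (C2), suppose that $c\in N_i$ and $|x-c|\leq8^{i-1}$. Then $|c_{i-1}(x)-c|\leq3\cdot8^{i-1}<8^i/2$, and so $c_i(x)=c$.

We fix a linear order on $\cX$, working down from a level with only one cell. Within each cell of level $i+1$, the cells of level $i$ are listed one after another, {\em in nondecreasing order of size}. The ``first $m$ points'' of a cell refers to this order, and means all of its points if it has fewer than $m$. Note that a point which is among the first $m$ of a cell is also among the first $m$ of any smaller cell that contains it.

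Two cells $P,Q$ of level $i$ form a {\em link} of level $i$ if $8^{i+2}\leq|x-y|<8^{i+3}$ for some $x\in P$, $y\in Q$. By (C1) we then have
\begin{equation}\label{sep}
56\cdot8^i\leq|x-y|\leq520\cdot8^i\qquad\text{for all }x\in P,\ y\in Q.
\end{equation}
Thus each pair of points runs across at least one link and at most two. By packing, each cell is in $O(1)$ links of its level.
\begin{lemma}\label{count}
For every integer $m\geq1$,
\[
\sum_{{\rm links}\ \{P,Q\}}\min\{|P|,m\}\min\{|Q|,m\}=O(mn).
\]
\end{lemma}
\begin{proof}
Let $I$ be the highest level of a link. Let $t(x)$ be the largest $i\leq I$ for which $x$ is among the first $m$ points of $C_i(x)$. The sum counts the choices of a link, of level $i$ say, together with one of the first $m$ points of each of its two cells. Call these points $x,y$, where $t(x)\leq t(y)$.

Since $i\leq t(x)$, we have $|x-y|\leq520\cdot8^{t(x)}$. Given $x$, packing leaves $O(1)$ choices for the cell $C_{t(x)}(y)$. Since $t(x)\leq t(y)$, the point $y$ is among the first $m$ points of this cell. So there are $O(m)$ choices for $y$, and then at most two for the link.
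\end{proof}
The next lemma is needed only for part (b) of the theorem. It is the reason for our choice of order.
\begin{lemma}\label{busy}
Fix $x\in\cX$ and integers $m,q\geq1$. There are $O(m+q+\log n)$ levels $i$ such that $C_i(x)$ is in a link of level $i$ and $x$ is among the first $m$ points of $C_{i-q}(x)$.
\end{lemma}
\begin{proof}
Suppose that $C_i(x)$ forms a link of level $i$ with $Q$. We claim that $C_{i+5}(x)\neq C_i(x)$. If not, then $c_{i+5}(x)\in C_i(x)$. By \eqref{sep} all of $Q$ lies within $8^{i+4}$ of this center, so $Q\subseteq C_{i+5}(x)$ by (C2), a contradiction.

Let $i^*$ be the highest of the levels being counted. Whenever $C_{l+1}(x)\neq C_l(x)$, one of two things happens. Either $C_l(x)$ is listed first in $C_{l+1}(x)$, and the size of the cell at least doubles, or the position of $x$ in its cell increases. So there are at most $m+\log_2n$ such values $l<i^*-q$. By the claim, at most $5(m+\log_2n)$ of the levels being counted satisfy $i\leq i^*-q-5$. There are at most $q+5$ others.
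\end{proof}

\subsection{Tubes}
Let $q$ be the least integer for which $\delta=8^{-q}$ is at most $\e/(dL)$, and let
\[
M=\delta^{1-d}=\Theta((L/\e)^{d-1}).
\]
Our target is thus $O(LMn)$ edges.
\begin{lemma}\label{tubes}
For each link $\{P,Q\}$ of level $i$ there is a family of {\em tubes} $(A,B)$, where $A=(a_1,a_2,\ldots)$ and $B=(b_1,b_2,\ldots)$ are sequences of distinct points of $P$ and $Q$ respectively, such that the following hold.
\begin{enumerate}[(T1)]
\item There are $O(M^2)$ tubes, and each point is in $O(M)$ of them. Each pair $x\in P$, $x'\in Q$ lies together in at least one tube, and in $O(1)$ tubes.
\item If $x_0,x_1,\ldots,x_k$ is a subsequence of $\ldots,a_2,a_1,b_1,b_2,\ldots$ and $k\leq2L+3$, then
\[
\sum_{l=1}^k|x_l-x_{l-1}|\leq|x_k-x_0|+18\e\cdot8^i.
\]
\item If $x=a_j$ or $x=b_j$ then $x$ is among the first $j$ points of $C_{i-q}(x)$.
\end{enumerate}
\end{lemma}
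\begin{proof}
Take $8^i$ as the unit of length. Choose orthogonal coordinates $(s,y)\in\reals\times\reals^{d-1}$ in which the centers of $P,Q$ are $(0,0)$ and $(r,0)$, where $r\geq56$. For $x\in P\cup Q$ write $c_{i-q}(x)=(s_x,y_x)$. This point lies in the same one of $P,Q$ as $x$, within $2\delta$ of $x$. For $\alpha,\beta\in\reals^{d-1}$ let
\[
f_{\alpha,\beta}(s)=(1-s/r)\alpha+(s/r)\beta.
\]
Given $\alpha,\beta\in\delta\Z^{d-1}$, let $A$ and $B$ consist of the points $x$ of $P$ and $Q$ that satisfy
\[
\|y_x-f_{\alpha,\beta}(s_x)\|_\infty\leq\delta.
\]
We take $(A,B)$ as a tube if both are nonempty. List $A$ by decreasing $s_x$ and $B$ by increasing $s_x$, breaking ties by our fixed order. The points of a cell of level $i-q$ share the same $(s_x,y_x)$, so (T3) holds.

Let $x\in P$ and $x'\in Q$. Then $|s_x/r|$ and $|1-s_{x'}/r|$ are at most $1/28$. So the linear map
\[
F(\alpha,\beta)=(f_{\alpha,\beta}(s_x),f_{\alpha,\beta}(s_{x'}))
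\]
differs from the identity by at most $1/14$ in the $\ell_\infty$ operator norm. A tube contains both $x$ and $x'$ exactly when $\|F(\alpha,\beta)-(y_x,y_{x'})\|_\infty\leq\delta$. This holds if $(\alpha,\beta)$ is within $\ell_\infty$ distance $\delta/2$ of $F^{-1}(y_x,y_{x'})$, and only if it is within $2\delta$. The last assertion of (T1) follows.

As $|y_x|,|y_{x'}|\leq2$, every tube has $\|(\alpha,\beta)\|_\infty\leq4$. This leaves $O(M)$ choices for each of $\alpha$ and $\beta$. For a tube that contains a given $x\in P$, each $\beta$ allows only $O(1)$ choices of $\alpha$. The case of $Q$ is symmetric, and so (T1) holds.

Finally, each point $x$ of a tube is within $2\delta+\sqrt{d-1}\,\delta\leq(d+1)\delta$ of $(s_x,f_{\alpha,\beta}(s_x))$. For $x=x_0,\ldots,x_k$, these points lie in order along a line. So the sum in (T2) exceeds $|x_k-x_0|$ by at most $2(k+1)(d+1)\delta\leq12(d+1)L\delta\leq18\e$.
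\end{proof}
A {\em candidate} is a tube together with one of its pairs $a_j,b_k$. Its {\em rank} is $\max\{j,k\}$. By (T1) there are $O(n^2)$ candidates in all. Let $\Gamma(m)$ be the number that have rank at most $m$. The following bound is the key to the proof.
\begin{lemma}\label{ranks}
$\Gamma(m)=O(mMn)$ for every integer $m\geq1$.
\end{lemma}
\begin{proof}
A link $\{P,Q\}$ contributes $\sum\min\{|A|,m\}\min\{|B|,m\}$, the sum being over its tubes. By (T1), this is at most a constant times each of
\[
|P||Q|,\qquad mM|P|,\qquad mM|Q|,\qquad m^2M^2.
\]
The least of these four numbers is $\min\{|P|,mM\}\min\{|Q|,mM\}$. Now apply Lemma \ref{count} with $mM$ in place of $m$.
\end{proof}

\subsection{The spanner}\label{construct}
So far we have not looked at the edges of $\cX_p$. Fix a tube $(A,B)$. Write $a_j\succeq a_{j'}$ if $j=j'$, or if $\cX_p$ has a path from $a_j$ to $a_{j'}$ that stays in $A$, has at most $L+1$ edges, and has decreasing indices. Define $b_k\succeq b_{k'}$ in the same way.

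\medskip\noindent{\sc Prune:} Go through the edges $a_jb_k$ of $\cX_p$ in increasing order of $j+k$. Keep $a_jb_k$ unless some edge $a_{j'}b_{k'}$ already kept in this tube has $a_j\succeq a_{j'}$ and $b_k\succeq b_{k'}$.
\medskip

We run {\sc prune} separately in each tube of each link, and let $E_\e$ be the set of all edges kept. Once the tubes are known, this takes time polynomial in $n$. An induction on $j+k$ shows that
\begin{equation}\label{local}
\text{whether $a_jb_k$ is kept depends only on the edges among }a_1,\ldots,a_j,b_1,\ldots,b_k.
\end{equation}
\begin{lemma}\label{stretch}
$E_\e$ is a $(1+\e)$-spanner of $\cX_p$.
\end{lemma}
\begin{proof}
We use induction on the length of an edge. Every edge of $\cX_p$ has the form $a_jb_k$ in some tube, belonging to a link of level $i$ say. There is nothing to prove if it is kept. Otherwise $\cX_p$ has a path from $a_j$ to $b_k$ made up of at most $L+1$ edges inside $A$, a kept edge $a_{j'}b_{k'}$, and at most $L+1$ edges inside $B$. By (T2) its length is at most $|a_j-b_k|+18\e\cdot8^i$.

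The edges inside $A$ and $B$ have length at most $4\cdot8^i$. By \eqref{sep} they are shorter than $a_jb_k$, so the induction hypothesis applies to them. The kept edge is not stretched at all. Hence $E_\e$ joins $a_j$ to $b_k$ within length
\[
(1+\e)\left(|a_j-b_k|+18\e\cdot8^i\right)-\e|a_{j'}-b_{k'}|.
\]
Since $|a_{j'}-b_{k'}|\geq56\cdot8^i$, this is at most $(1+\e)|a_j-b_k|$.
\end{proof}

\subsection{$\E(|E_\e|)$}
\begin{lemma}\label{tail}
A candidate of rank $m\geq72L/p$ is kept with probability at most $2pe^{-pm/200}$.
\end{lemma}
\begin{proof}
By symmetry we may take the pair to be $a_m,b_k$. Let $h=\lfloor m/2\rfloor$ and $g=m-h-1$, so that $h\geq g\geq m/2-1$. Expose the edges among $a_1,\ldots,a_h$ and the points of $B$. Except with probability $e^{-ph}$, the point $b_k$ has a neighbor $a_l$ with $l\leq h$.

Suppose that it does. Whether or not $a_lb_k$ is itself kept, there is then a kept edge $a_{j'}b_{k'}$ with $j'\leq h$ and $b_k\succeq b_{k'}$. By \eqref{local} we can select such an edge using only what has been exposed.

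Now apply Lemma \ref{paths}(b) to $a_m$, $a_{j'}$ and the sequence $a_{m-1},\ldots,a_{h+1}$. This involves only unexposed pairs. It shows that $a_m\succeq a_{j'}$ except with probability $e^{-(pg-17L)/48}$, and if $a_m\succeq a_{j'}$ then $a_mb_k$ is not kept.

Neither of the two exceptional events involves the pair $a_m,b_k$, which is an edge with probability $p$. Since $pg-17L\geq pm/2-18L\geq pm/4$, the required probability is at most
\[
p\left(e^{-ph}+e^{-(pg-17L)/48}\right)\leq2pe^{-pm/192}.\qedhere
\]
\end{proof}
Let $m_0=\lceil72L/p\rceil$. By Lemmas \ref{ranks} and \ref{tail}, the expected number of kept candidates is at most
\begin{equation}\label{mean}
p\,\Gamma(m_0)+\sum_{l\geq0}2pe^{-2^lpm_0/200}\,\Gamma(2^{l+1}m_0)=O(pm_0Mn)=O(LMn).
\end{equation}
This proves part (a) of Theorem \ref{main}.

\subsection{Concentration of measure}
Let $m_1=\lceil(72L+2400\ln n)/p\rceil$. There are $O(n^2)$ candidates. So by Lemma \ref{tail}, with probability $1-O(n^{-10})$ no candidate of rank greater than $m_1$ is kept. It remains to bound the number of edges kept at rank at most $m_1$.

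\medskip\noindent{\bf Case 1: $p\leq n^{-1/10}$.} Here $\ln n=O(L)$, so $pm_1=O(L)$. The edges in question lie in a fixed set of at most $\Gamma(m_1)$ pairs, and $p\,\Gamma(m_1)=O(LMn)$. By the Chernoff bounds, $\cX_p$ contains $O(LMn)$ of these pairs with probability at least $1-e^{-n}$.

\medskip\noindent{\bf Case 2: $p>n^{-1/10}$.} Here $\ln n\leq m_1=O(n^{1/10}\log n)$. We may assume that $M\leq n$, since otherwise $|E_\e|\leq n^2\leq Mn$. Thus $q=O(\log n)$.

Let $Z$ be the number of kept candidates of rank at most $m_1$. By \eqref{mean}, $\E(Z)=O(LMn)$. We view $Z$ as a function of $n$ independent variables, where the variable of $x$ lists the edges from $x$ to earlier points. By \eqref{local}, changing this variable affects only those tubes in which $x$ has index at most $m_1$.

By (T3) and Lemma \ref{busy}, such tubes occur at $O(m_1)$ levels. By (T1) there are $O(M)$ of them at each level, and each contributes at most $m_1^2$ to $Z$. So one variable can change $Z$ by at most $\Delta=O(Mm_1^3)$. McDiarmid's bounded differences inequality \cite{McD} gives
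\[
\Pr(Z\geq\E(Z)+Mn)\leq\exp\left\{-\frac{2(Mn)^2}{n\Delta^2}\right\}=\exp\left\{-\Omega\left(\frac{n^{2/5}}{\log^6n}\right)\right\}.
\]
Part (b) of Theorem \ref{main} follows.\qed

\section{Proof of Theorem \ref{uniform}}
The lower bounds were proved in Section \ref{seclower}, and the upper bound $n^2p$ is trivial. With $\rho$ as in \eqref{rho}, put $R=L\rho$. A pair at distance $r$ has {\em class} 0 if $r\leq R$, and class $j\geq1$ if $(4/3)^{j-1}R<r\leq(4/3)^jR$. Let $\e_j=(3/4)^j\e/6$.

We keep all edges of class 0. We keep an edge of class $j\geq1$ and length $r$ unless its ends are joined in $\cX_p$ by a path of length at most $(1+\e_j)r$ whose edges all have length at most $3r/4$. Those edges have class less than $j$. So by induction every edge is stretched by a factor of at most $\prod_{j\geq1}(1+\e_j)\leq e^{\e/2}\leq1+\e$.

Condition on the positions of a pair $u,v$ of class $j\geq1$, at distance $r$. Put
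\[
g=\frac r{L+1},\qquad\eta=\frac{\e_j^{1/2}g}{16\sqrt d}.
\]
For $1\leq i\leq L$, let $I_i$ be the piece of the segment $uv$ that has length $g/4$ and midpoint at distance $ig$ from $u$. Let $W_i$ be the set of points of $[0,1]^d$ within distance $\eta$ of $I_i$. These sets are disjoint.

Consider a path $u,x_1,\ldots,x_L,v$ with $x_i\in W_i$. Each step has length at most $3g/2\leq3r/4$. It advances at least $g/2$ in the direction $v-u$, and moves at most $2\eta$ orthogonally to it. So its length exceeds its advance by at most $4\eta^2/g\leq\e_jg$, and the whole path has length at most $(1+\e_j)r$. If $\cX_p$ contains such a path then $uv$ is not kept.

There are at least $g/(8\eta)$ disjoint open balls of radius $\eta$ with centers on $I_i$. As $\eta\leq1/2$, each has at least a fraction $2^{-d}$ of its volume in the cube. So $W_i$ has volume $\Omega(\e_j^{(d-1)/2}g^d)$, where $g\geq(4/3)^{j-1}\rho/2$. By \eqref{rho}, the expected number of the other $n-2$ points that lie in $W_i$ is at least $\lambda_j/p$, where $\lambda_j=c(4/3)^j$ and $c=c(d)>0$.

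Suppose that $\lambda_j\geq32$. By the Chernoff bounds and $1/p\geq L$, each $W_i$ contains at least $\lambda_j/(2p)$ points, except with total probability $Le^{-L\lambda_j/8}\leq e^{-\lambda_j/8}$. Now apply Lemma \ref{paths}(a) with $z=\lambda_j/32-1$. We find that $uv$ is a kept edge with probability at most $4pe^{-\lambda_j/32}$. This bound is trivially true when $\lambda_j<32$.

A pair has class $j$ with probability $O((4/3)^{jd}R^d)$. So the expected number of kept edges is
\[
O(n^2pR^d)\Big(1+\sum_{j\geq1}(4/3)^{jd}e^{-\lambda_j/32}\Big)=O(\e^{(1-d)/2}L^dn).
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{doubling}}
In this section hidden constants may also depend on $K$. We use the cells and links of Section \ref{cells}. Let $q$ now be the least integer for which $\delta=8^{-q}$ is at most $\e/(2L)$. Put $M=\lceil\delta^{-d}\rceil$ and $k=\lceil1/p\rceil$.
\begin{lemma}\label{greedy}
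Let $\{P,Q\}$ be a link of level $i$, and let $A\subseteq P$ and $B\subseteq Q$ be cells of level $i-q$. The expected number of edges of the greedy spanner between $A$ and $B$ is $O(p\min\{|A|,k\}\min\{|B|,k\})$.
\end{lemma}
\begin{proof}
Call $x\in A$ {\em central} if more than half of the points of $A$ can be reached from $x$ by paths inside $A$ with at most $L+1$ edges. By Lemma \ref{paths}(c) and the Markov inequality, $x$ fails to be central with probability $O(e^{-p|A|/16})$. So the expected number of points of $A$ that are not central is $O(k)$. Any two central points are joined inside $A$ by a path with at most $2L+2\leq4L$ edges, and so of length at most $16L\delta\cdot8^i$.

We split $A$ into weighted groups. If $|A|>k$ then the central points, if any, form one group of weight $k$. All other points, and all points if $|A|\leq k$, form singleton groups of weight 1. The total weight has expectation $O(\min\{|A|,k\})$. Do the same for $B$, whose groups are independent of those of $A$.

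Condition on the edges inside $A$ and $B$. Since $pk\geq1$, a group of weight $w$ in $A$ and a group of weight $w'$ in $B$ are joined by an edge with probability at most $pww'$. It is therefore enough to show that the greedy spanner has at most one edge between two such groups.

Suppose that $x'y'$ has been taken, and that a second edge $xy$ between the same groups is being examined. Then $|x'-y'|\leq|x-y|$. The edges inside $A$ and $B$ are shorter than $xy$, so they are already spanned with stretch at most 2. Hence the edges taken so far join $x$ to $y$ within length
\[
|x'-y'|+64L\delta\cdot8^i\leq|x-y|+32\e\cdot8^i\leq(1+\e)|x-y|,
\]
by \eqref{sep}. So $xy$ is not taken.
\end{proof}
By packing, $P$ contains $O(M)$ cells $A$ of level $i-q$. Thus $\sum_A\min\{|A|,k\}=O(\min\{|P|,kM\})$, and likewise for $Q$. Lemmas \ref{greedy} and \ref{count} now bound the expected size of the greedy spanner by $O(pkMn)=O(\e^{-d}L^dn)$.

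For the lower bound, take $w,R$ as in Section \ref{slabs}. Let $A_1,A_2,\ldots$ be copies of $\Z^d\cap[0,R]^d$, so that $p|A_j|\geq\gamma^d\e^{-d}L^d$. Use the Euclidean distance within a copy, and put every point of $A_j$ at distance $10dR|j-l|$ from every point of $A_l$, $l\neq j$.

This metric is $(K,d)$-packing for some $K=K(d)$. Indeed, consider a set of diameter at most $D$ whose points are more than $r$ apart, where $D\geq r$. If $D<10dR$ then it lies in one copy. If $r\geq10dR$ then it has at most $1+D/r$ points. In the remaining case it meets $O(D/R)$ copies, in $O((R/r)^d)$ points each.

A detour between $A_{2j-1}$ and $A_{2j}$ has exactly one edge between different copies, and its other edges have total length at most $10d\e R=10dw$. So the proof in Section \ref{slabs} applies, with the pairs $(A_{2j-1},A_{2j})$ in place of the translates of $(A,B)$.\qed

\section{Summary and open questions}
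We have determined the expected size of the sparsest $(1+\e)$-spanner of $\cX_p$ up to a constant factor, for all $n,p,\e$, in three settings. The dependence on $p$ is $\log^d(2/p)$ in each of them. The dependence on $\e$ is $\e^{(1-d)/2}$ for random points, $\e^{1-d}$ for the worst points in $\reals^d$, and $\e^{-d}$ for the worst $(K,d)$-packing metrics.

The one hypothesis left in Theorem \ref{main} is that the points are placed independently of the graph, and this cannot be dropped. Let $m=\lfloor\frac14\log_2n\rfloor$. Then $G_{n,1/2}$ w.h.p.\ contains $\lfloor n/4m\rfloor$ disjoint induced copies of $K_{m,m}$. To see this, split the vertices into $2m$ nearly equal parts and build each copy greedily, one vertex from each part. At every step there are $\Omega(n/m)$ unused vertices, each suitable independently with probability at least $n^{-1/2}$. Now place the two sides of each copy in two tiny clusters, far from everything else. Every 2-spanner then has $\Omega(n\log n)$ edges. It would be interesting to find the correct bound for the worst embedding of $G_{n,p}$.

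We do not know whether the greedy spanner attains the bound of Theorem \ref{main}. Theorem \ref{doubling} shows that it is within a factor $O(1/\e)$ of that bound. We have also not considered the total length of the spanner, or tried to optimize the running time.

\end{document}
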